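\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[Exceptional poles of the Green function]{Green's function for elliptic systems:\\ the dimension of the set of exceptional poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Green function of an elliptic system $-\nabla\cdot a\nabla$ with bounded measurable coefficients in $\R^d$, $d\ge3$, is known to exist for all poles outside a set of Hausdorff dimension less than $d-2$. We study how large this set can be for symmetric, strongly elliptic $a$ with ellipticity ratio $\lambda$. Its largest possible dimension is $d-2-2\sqrt\lambda+O(\lambda)$ as $\lambda\downarrow0$. For every $d$ and $\lambda$ beyond Koshelev's threshold for H\"older continuity, it differs from $d-\bigl(\frac{1+\lambda}{1-\lambda}\bigr)^2$ by at most $4$. The lower bounds come from Cantor sets at whose points the system has no fundamental solution in $W^{1,1}$, not even locally. The upper bound for $\lambda$ near $1$ comes from an estimate for half a derivative in $L^p$, with $p$ of the order of the square of the optimal Meyers exponent.
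\end{abstract}
\maketitle

\section{Introduction}
This paper is about the poles $y$ at which the vectorial operator $-\nabla\cdot a\nabla$, on an open set $D\subset\R^d$ with $d\ge3$, fails to have a Green function $G_D(a;\cdot,y)$. The tensor field $a$ is symmetric and uniformly elliptic with ratio $\lambda\in(0,1)$, and has no regularity beyond measurability. We write $\Sigma(a)$ for the set of these exceptional poles.

For a single equation there are none, by the work of Littman, Stampacchia and Weinberger \cite{LSW} and of Gr\"uter and Widman \cite{GW}. The same is true for systems in the plane (Dong and Kim \cite{DK}), and for systems whose solutions satisfy interior H\"older estimates (Hofmann and Kim \cite{HK}). By a theorem of Koshelev \cite{Ko}, such estimates hold for all strongly elliptic $a$ when
\begin{equation}\label{Kos}
\frac{(d-2)^2}{d-1}<k^{-2}-1,\qquad k:=\frac{1-\lambda}{1+\lambda}.
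\end{equation}
In general they are false, as De Giorgi's example \cite{DeG} shows.

Conlon, Giunti and Otto \cite[Theorem 1]{CGO} proved that the Green function nevertheless exists for every $a$ and almost every $y$. Giunti and Otto \cite{GO} then showed that the exceptional set in $\R^d$ has zero $p$-capacity for some $p=p(d,\lambda)>2$, so that its dimension is less than $d-2$. Their exponent comes from the higher integrability of gradients of solutions. In the other direction, they point to the lower bound $d-3$ obtained by adding dummy variables to De Giorgi's example. This leaves open whether $d-2$ can be approached, and how the dimension depends on $\lambda$.

We answer the first question, and the second up to an additive constant. Let $\mathcal D(d,\lambda)$ be the supremum of the Hausdorff dimension of $\Sigma(a)$ over strongly elliptic systems of any size. We prove that
\begin{equation}\label{I1}
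\mathcal D(d,\lambda)=d-2-2\sqrt\lambda+O(\lambda)\qquad\text{as }\lambda\downarrow0,
\end{equation}
uniformly in $d$, and that
\begin{equation}\label{I2}
d-k^{-2}-3<\mathcal D(d,\lambda)\le d-k^{-2}+4
\end{equation}
whenever the inequality in \eqref{Kos} is strictly reversed.

There are two new ingredients. The first is a construction of Cantor sets of exceptional poles, which gives both lower bounds. An unbounded solution does not by itself rule out a distributional Green function, so we construct Lipschitz test functions that do. The building blocks are the radial solutions of De Giorgi and Koshelev, with a linear core inserted as in the coated spheres of Hashin and Shtrikman \cite{HS}. As in the examples of Sou\v cek \cite{So} and of John, Mal\'y and Star\'a \cite{JMS}, the gradient and the flux are built first and the coefficients are read off from them.

The second ingredient gives the upper bound in \eqref{I2}. This bound is out of reach of higher integrability: by the example of Meyers \cite{Me}, gradients need not lie in $L^p$ for $p=2/(1-\sqrt\lambda)$, which is only about $2/k$ for small $k$. We show that solutions still have half a derivative in $L^p$ for $p$ up to $2k^{-2}-8$.

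The upper bound in \eqref{I1} does come from higher integrability. Iwaniec and Sbordone \cite{IS} reduced the optimal exponent to the $L^p$-norm of a reflection built from Riesz transforms. In the plane this norm is the subject of Iwaniec's conjecture, recently proved by Agazzi et al.\ \cite{A+}, who also announce the extension to higher dimensions and its consequences for elliptic equations. We claim no novelty for that estimate. For completeness we prove it in the Appendix by means of the Br\'ezis--Strauss decomposition, whose use for such problems is developed by Ba\~nuelos, Hormozi and Volberg \cite{BHV}.

\section{Notation and setting}
Throughout, $d\ge3$, $m\ge1$, $\lambda\in(0,1)$, and $k$ is as in \eqref{Kos}. Vectors and matrices in $\R^{m\times d}$ carry the Euclidean norm, and linear maps on $\R^{m\times d}$ the operator norm. The divergence acts on rows. We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$ and $\dim$ for Hausdorff dimension. Constants in $\lesssim$ may depend on $d$, $m$, $\lambda$ and the exponents at hand, but not otherwise on $a$.

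\medskip

{\bf Coefficient fields.} As in \cite{CGO}, let $\Omega(\lambda)$ consist of the measurable fields $a$ on $\R^d$, with values in the symmetric linear maps of $\R^{m\times d}$, such that
\begin{equation}\label{KC}
|a|\le1,\qquad \int\nabla\zeta\cdot a\nabla\zeta\ge\lambda\int|\nabla\zeta|^2\quad\text{for all }\zeta\in C_0^\infty(\R^d;\R^m).
\end{equation}
The subclass $\Omega_s(\lambda)$ of \emph{strongly elliptic} fields is defined by the pointwise bounds $\lambda\le a\le1$. For symmetric $a$ these are equivalent to
\begin{equation}\label{StE}
|I-\tilde a|\le k,\qquad \tilde a:=\frac{2a}{1+\lambda}.
\end{equation}
Both classes are invariant under translations and dilations. An \emph{energy solution} in an open set $D$ is a weak solution in the completion of $C_0^\infty(D)$ under $\|\nabla\cdot\|_2$, extended by zero.

\medskip

{\bf Regular and exceptional poles.} If $B_r(y)\subset D$, let $G_{D,r}(\cdot,y)$ be the $\R^{m\times m}$-valued energy solution of
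\[
-\nabla\cdot a\nabla G_{D,r}(\cdot,y)=|B_r|^{-1}\mathbf 1_{B_r(y)}I\quad\text{in }D,
\]
the equation being read column by column.

\begin{definition}
A point $y\in\R^d$ is a regular pole if there is $\gamma<d$ such that, for every open $D\ni y$, the gradients $\nabla G_{D,r}(\cdot,y)$ converge as $r\downarrow0$ in
\begin{equation}\label{space}
L^2\bigl(\R^d,\ \min\{|x-y|,1\}^\gamma\,dx\bigr).
\end{equation}
The set of all other points is denoted by $\Sigma(a)$.
\end{definition}

At a regular pole, H\"older's inequality and Sobolev's inequality outside a ball show that $G_{D,r}(\cdot,y)$ converges in $W^{1,q}_{loc}$ for some $q>1$. The limit $G_D(a;\cdot,y)$ has finite energy away from $y$, inherits the Dirichlet condition, and satisfies
\begin{equation}\label{G}
\int\nabla\zeta\cdot a\nabla\bigl(G_D(a;\cdot,y)\xi\bigr)=\zeta(y)\cdot\xi\qquad\text{for }\zeta\in C_0^\infty(D;\R^m),\ \xi\in\R^m.
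\end{equation}
By \cite[Remark 2]{CGO}, $G_{D,r}(\cdot,y)$ is the average over poles in $B_r(y)$ of the Green function constructed there. The limit is thus its precise representative, the one studied in \cite{GO}.

\section{Main result and remarks}
We begin with existence. Set
\[
\kappa_-(\lambda):=\max\Bigl\{\frac{2}{1-\sqrt\lambda},\ k^{-2}-4\Bigr\}.
\]

\begin{theorem}\label{T1}
Let $d\ge3$, $m\ge1$ and $\lambda\in(0,1)$.
\begin{itemize}
\item[(a)] If $a\in\Omega_s(\lambda)$, then $\dim\Sigma(a)\le d-\kappa_-(\lambda)$, and $\Sigma(a)$ is empty if $\kappa_-(\lambda)>d$.
\item[(b)] If $a\in\Omega(\lambda)$, then $\dim\Sigma(a)\le d-2-\frac13\sqrt\lambda$.
\end{itemize}
\end{theorem}

To state the converse, define $\beta_j\in(0,j/2)$, for integers $j\ge2$, by
\begin{equation}\label{beta}
\frac{\beta_j(j-\beta_j)}{\sqrt{j-1}\,(j-2\beta_j)}=\frac{k}{\sqrt{1-k^2}}=\frac{1-\lambda}{2\sqrt\lambda}.
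\end{equation}
The left-hand side increases from $0$ to $\infty$ on $(0,j/2)$. Hence $\beta_j$ is well defined, and
\begin{equation}\label{beta1}
\beta_j>1\quad\Longleftrightarrow\quad\frac{(j-2)^2}{j-1}>k^{-2}-1 .
\end{equation}
So there is a unique integer $n=n(\lambda)\ge2$ with $\beta_n\le1<\beta_{n+1}$. We put
\[
\kappa_+(\lambda):=n+\frac{1-\beta_n}{\beta_{n+1}-\beta_n}\in[n,n+1).
\]
Note that $d>\kappa_+(\lambda)$ holds exactly when \eqref{Kos} is strictly reversed.

\begin{theorem}\label{T2}
Let $d$ and $m$ be larger than $\kappa_+(\lambda)$. There are $a\in\Omega_s(\lambda)$ and a compact set $\cC\subset\R^d$ with
\[
\dim\cC\ge d-\kappa_+(\lambda)
\]
such that, for every $y\in\cC$, the equation $-\nabla\cdot a\nabla G=\delta_yI$ has no distributional solution of class $W^{1,1}$ in any neighbourhood of $y$. In particular $\cC\subset\Sigma(a)$.
\end{theorem}

\begin{corollary}\label{C1}
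The expansion \eqref{I1} holds uniformly in $d\ge3$, also if the supremum is restricted to systems of three equations. The bounds \eqref{I2} hold whenever $d>\kappa_+(\lambda)$.
\end{corollary}

\begin{remark}\rm
\begin{itemize}
\item[(i)] The number $d-2$ is the best bound that is independent of $\lambda$. The order $\sqrt\lambda$ in Theorem \ref{T1}(b) is optimal as well, since $\Omega_s(\lambda)\subset\Omega(\lambda)$.
\item[(ii)] The proof also relates the size of the exceptional set to the strength of the singularity. Let $p<2/(1-\sqrt\lambda)$ in case (a), let $p=2+\frac13\sqrt\lambda$ in case (b), and let $0<\varepsilon<1$. Outside a set of dimension at most $d-\varepsilon p$, the convergence in \eqref{space} holds for all $\gamma>d-2+2\varepsilon$. For almost every pole this gives the whole range $\gamma>d-2$ of \cite{CGO}.
\item[(iii)] We do not determine $\mathcal D(d,\lambda)$ exactly. For instance, at Koshelev's threshold for $d=3$, which is $\lambda=5-2\sqrt6$, we have $\kappa_-=2.93\ldots$ and $\kappa_+=3$.
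\end{itemize}
\end{remark}

Section \ref{S4} contains the proof of Theorem \ref{T1}. We approximate a solution $u$ at scale $r$ by the function $h$ that minimises the $L^p$-norm of $(u-h,r\nabla h)$, and test the system with the first variation of this norm. Convexity and translation invariance produce a coercive term, much as they produce the key inequality in \cite{A+}. A pointwise inequality then shows that the minimum decays like $r^{1/2}$. We pass to the Green function by duality and Caccioppoli's inequality, in the spirit of \cite[Lemma 2]{CGO} and \cite{GO}.

In Section \ref{S5} we prove Theorem \ref{T2} and Corollary \ref{C1}. Near a plane of codimension $j$ a gradient can grow almost like $\dist^{-\beta_j}$. We alternate between codimensions $n$ and $n+1$ over long ranges of scales, in such proportions that the mean growth exponent is just above $1$. Two auxiliary lemmas are proved in the Appendix.

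\section{Proof of Theorem \ref{T1}}\label{S4}
\begin{definition}
Let $0<s\le1$ and $2\le p<\infty$. The pair $(s,p)$ is admissible for one of the classes $\Omega(\lambda)$, $\Omega_s(\lambda)$ if, for all $a$ in that class and all $f\in L^2\cap L^p$, the energy solution of
\begin{equation}\label{eq}
-\nabla\cdot a\nabla u=\nabla\cdot f\quad\text{in }\R^d
\end{equation}
satisfies
\begin{equation}\label{adm}
\|u(\cdot+e)-u\|_p\lesssim|e|^s\bigl(\|f\|_2+\|f\|_p\bigr)\qquad\text{for }|e|\le1 .
\end{equation}
\end{definition}

We use the following two lemmas, whose proofs are in the Appendix.

\begin{lemma}\label{L1}
The pair $(1,p)$ is admissible for $\Omega_s(\lambda)$ if $2<p<2/(1-\sqrt\lambda)$, and for $\Omega(\lambda)$ if $p=2+\frac13\sqrt\lambda$.
\end{lemma}

\begin{lemma}\label{L2}
Let $\nu\ge\frac{15}2$, $N=\nu+4$ and $\eta\in[0,1]$. Let $\Lambda$ be the positive root of
\begin{equation}\label{Lam}
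\Lambda^2=2\Lambda+2(\nu-1)\bigl((1-\eta)\Lambda+\eta\bigr).
\end{equation}
Then $2<\Lambda\le2\nu$, and for every $X\in\R$
\[
\Bigl(1-\frac1\Lambda\Bigr)X^2-\frac{\Lambda}{4N}\bigl(X+\sqrt\eta\bigr)^2\ \ge\ X\sqrt\eta-(1-\eta)+\Bigl(1+\frac4N\Bigr)\Bigl(\frac12-\eta\Bigr).
\]
\end{lemma}

{\sc Proof of Theorem \ref{T1}.} In Steps 1--3 we show that
\begin{equation}\label{half}
(\tfrac12,2\nu)\text{ is admissible for }\Omega_s(\lambda)\text{ whenever }\tfrac{15}2\le\nu<k^{-2}-4 .
\end{equation}
In Steps 4 and 5 we show that every admissible pair yields $\dim\Sigma(a)\le d-sp$.

\medskip

{\sc Step 1}: A minimisation problem and its second variation. Fix $\nu$ as in \eqref{half}, and let $p=2\nu$ and $N=\nu+4$. We may assume that $f\in C_0^\infty$, and that $a$ is smooth and equal to $I$ outside a ball. Indeed, every $a\in\Omega_s(\lambda)$ is an almost everywhere limit of such fields in $\Omega_s(\lambda)$, the solutions then converge in energy, and \eqref{adm} passes to the limit by Fatou's lemma. Now $u$ is smooth and $\Delta u$ is the divergence of a compactly supported field. Hence $\nabla^ju=O(|x|^{1-d-j})$ and $u\in W^{2,p}(\R^d)$.

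For $r>0$ consider the following variant of Peetre's $K$-functional:
\[
K(r):=\min_{h\in W^{1,p}(\R^d;\R^m)}\Bigl(\int\bigl(|u-h|^2+r^2|\nabla h|^2\bigr)^{p/2}\Bigr)^{1/p}.
\]
The minimum is attained, by convexity and coercivity. For the minimiser $h$ we write
\[
g:=u-h,\qquad z:=(g,r\nabla h),\qquad W:=|z|^{p-2},\qquad v:=Wg .
\]
Our aim in this step and the next is the inequality
\begin{equation}\label{key}
\int W\Bigl(\frac12|z|^2-r^2|\nabla h|^2\Bigr)\le Cr^2\int W|f|^2 ,\qquad C=C(\nu,\lambda).
\end{equation}
By scaling we may take $r=1$. The Euler--Lagrange equation is
\begin{equation}\label{EL}
\int W\nabla h\cdot\nabla\varphi=\int v\cdot\varphi\qquad\text{for all }\varphi\in W^{1,p}.
\end{equation}
The choice $\varphi=g$ gives
\begin{equation}\label{EL1}
\int W|g|^2\le\int W|\nabla g||\nabla h| .
\end{equation}
Let $\partial_i^\tau$ be the difference quotient with step $\tau$ in the $i$-th direction. The choice $\varphi=\partial_i^{-\tau}\partial_i^\tau h$ gives
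\begin{equation}\label{dq}
\int\partial_i^\tau(Wz)\cdot\partial_i^\tau z=\int\partial_i^\tau v\cdot\partial_i^\tau(g+h)=-\int v\cdot\partial_i^{-\tau}\partial_i^\tau u .
\end{equation}
Since $v\in L^{p'}$, the right-hand side tends to $-\int v\cdot\partial_i^2u$ as $\tau\to0$. The integrand on the left is at least $c(p)|\partial_i^\tau V|^2$, where $V:=|z|^{p/2-1}z$. Therefore $V\in H^1$. As $Wz=|V|^{1-2/p}V$, the chain rule and H\"older's inequality show that $v\in W^{1,p'}$ and that $\nabla v=0$ almost everywhere on $\{z=0\}$.

On $\{z\ne0\}$, $z$ is a smooth function of $V$, and we define $\nabla z$ there by the chain rule. Along a sequence $\tau\to0$, the quotients $\partial_i^\tau z$ converge to $\partial_iz$ almost everywhere on this set. In particular the first block of $\nabla z$ is $\nabla g$. On the same set put
\[
w_i:=\frac{z\cdot\partial_iz}{|z|},\qquad \cH:=|\nabla z|^2+(p-2)|w|^2,\qquad Y:=\nabla g+(p-2)\frac{g}{|z|}\otimes w .
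\]
Then $\nabla v=WY$ and $\sum_i\partial_i(Wz)\cdot\partial_iz=W\cH$. Integrals containing $W$ are from now on taken over $\{z\neq0\}$. We apply Fatou's lemma in \eqref{dq}, then test \eqref{eq} with $v$ and use \eqref{StE}:
\begin{equation}\label{sv}
\int W\cH\le\int\nabla v\cdot\nabla u\le\int W|Y|\bigl(k|\nabla u|+2|f|\bigr)<\infty.
\end{equation}

\medskip

{\sc Step 2}: Proof of \eqref{key}. At a point where $z\ne0$ let
\[
\eta:=\frac{|\nabla h|^2}{|z|^2},\qquad b:=\bigl(|\nabla z|^2-|\nabla g|^2\bigr)^{1/2},\qquad P:=p-2=2(\nu-1),
\]
and let $\Lambda$ be given by \eqref{Lam}. The vector with components $g\cdot\partial_ig/|z|$ differs from $w$ by at most $\sqrt\eta\,b$. Expanding $|Y|^2$, we thus find
\begin{align*}
|Y|^2-|\nabla g|^2&\le\bigl(2+P(1-\eta)\bigr)P|w|^2+2P\sqrt\eta\,|w|\,b\\
&\le\Bigl(2+P(1-\eta)+\frac{P\eta}{\Lambda}\Bigr)P|w|^2+\Lambda b^2 .
\end{align*}
By \eqref{Lam} the last bracket equals $\Lambda$. Hence
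\begin{equation}\label{Y}
|Y|^2\le|\nabla g|^2+\Lambda\bigl(\cH-|\nabla g|^2\bigr)\le p\,\cH .
\end{equation}
Let $\delta:=1-k\sqrt N$, which is positive. By \eqref{Y} we have $2|Y||f|\le\delta\cH+p\delta^{-1}|f|^2$. Inserting this in \eqref{sv} and dividing by $1-\delta$ yields
\begin{equation}\label{sv2}
\int W\bigl(\cH-N^{-1/2}|Y||\nabla u|\bigr)\le C\int W|f|^2 .
\end{equation}
Next we use Young's inequality in the form
\[
N^{-1/2}|Y||\nabla u|\le\frac{|Y|^2}{\Lambda}+\frac{\Lambda}{4N}\bigl(|\nabla g|+|\nabla h|\bigr)^2 .
\]
Together with \eqref{Y} and Lemma \ref{L2} for $X=|\nabla g|/|z|$, it gives
\begin{align*}
\cH-N^{-1/2}|Y||\nabla u|&\ge\Bigl(1-\frac1\Lambda\Bigr)|\nabla g|^2-\frac{\Lambda}{4N}\bigl(|\nabla g|+|\nabla h|\bigr)^2\\
&\ge|\nabla g||\nabla h|-|g|^2+\Bigl(1+\frac4N\Bigr)\Bigl(\frac12|z|^2-|\nabla h|^2\Bigr).
\end{align*}
We multiply by $W$ and integrate. Then \eqref{key} follows from \eqref{EL1} and \eqref{sv2}.

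\medskip

{\sc Step 3}: Proof of \eqref{half}. Since $K(r)$ is nondecreasing and $K(r)/r$ is nonincreasing, $K$ is locally Lipschitz. If $h$ is the minimiser at $r$, then $K(\rho)\le\|(g,\rho\nabla h)\|_p$ for all $\rho$, with equality at $\rho=r$. At points of differentiability we therefore have
\[
rK^{p-1}K'=\int Wr^2|\nabla h|^2\ge\frac12K^p-Cr^2K^{p-2}\|f\|_p^2,
\]
by \eqref{key} and H\"older's inequality. Unless $u=0$, $K$ is positive, and we obtain $(K^2/r)'\ge-2C\|f\|_p^2$. Thus
\begin{equation}\label{Kr}
K(r)\le r^{1/2}\bigl(K(1)+C'\|f\|_p\bigr)\qquad\text{for }r\le1 .
\end{equation}
Moreover, for $|e|\le r$,
\begin{equation}\label{Ke}
\|u(\cdot+e)-u\|_p\le2\|g\|_p+r\|\nabla h\|_p\le3K(r).
\end{equation}
It remains to bound $K(1)$. Let $\bar u$ be the convolution of $u$ with a fixed mollifier supported in $B_{1/36}$. Using $\bar u$ as a competitor, and then \eqref{Ke} and \eqref{Kr} with $r=1/36$, we get
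\[
K(1)\le\|u-\bar u\|_p+\|\nabla\bar u\|_p\le\tfrac12\bigl(K(1)+C'\|f\|_p\bigr)+C''\|\nabla u\|_2 .
\]
By the energy estimate, $K(1)\lesssim\|f\|_2+\|f\|_p$. With \eqref{Kr} and \eqref{Ke} this proves \eqref{half}.

\medskip

{\sc Step 4}: The exceptional set. Let $(s,p)$ be admissible for a class containing $a$, and let $0<\varepsilon<s$. Let $L\ge4\sqrt d$ be a constant, to be fixed in Step 5.

For a dyadic cube $Q$ of side $\ell\le1$, let $u_Q$ be the energy solution in $\R^d$ with right-hand side $|Q|^{-1}\mathbf 1_QI$, and set
\[
o_Q(y,r):=\ell^{d-2}\fint_{B_r(y)}\fint_{B_r(y)}|u_Q(x)-u_Q(x')|\,dx\,dx' .
\]
The indicator of the unit cube is the divergence of a field bounded by $C(1+|x|)^{1-d}$, which lies in $L^2\cap L^p$. By \eqref{adm}, scaling and the triangle inequality,
\begin{equation}\label{o}
\int o_Q(y,r)^p\,dy\lesssim\ell^d(r/\ell)^{sp}\qquad\text{for }r\le2L\ell .
\end{equation}
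For $r=2^{-j}$, $j\ge1$, call $y$ \emph{$r$-bad} if there is a dyadic cube $Q$ with
\[
r/L\le\ell\le1,\qquad\dist(y,Q)\le L\ell,\qquad o_Q(y,r)>(r/\ell)^sr^{-\varepsilon}.
\]
In that case $o_Q(\cdot,2r)>4^{-d}(r/\ell)^sr^{-\varepsilon}$ on all of $B_r(y)$. For $y$ in a given unit ball, $O(j)$ side lengths $\ell$ can occur, and $O(\ell^{-d})$ cubes for each of them. By \eqref{o} and Chebyshev's inequality, the $r$-neighbourhood of the $r$-bad points of this ball has measure $\lesssim jr^{\varepsilon p}$. These points are therefore covered by $\lesssim jr^{\varepsilon p-d}$ balls of radius $2r$.

Let $E_\varepsilon$ be the set of points that are $2^{-j}$-bad for infinitely many $j$. Summing over $j$, we see that $\dim E_\varepsilon\le d-\varepsilon p$. If $\varepsilon p>d$, there are no bad points for large $j$, and $E_\varepsilon$ is empty.

\medskip

{\sc Step 5}: Points outside $E_\varepsilon$ are regular poles. Let $y\notin E_\varepsilon$, let $\varepsilon<\varepsilon'<s$, and put $\gamma=d-2+2\varepsilon'<d$. We first take $D=\R^d$ and write $G_r=G_{\R^d,r}(\cdot,y)$. Let $r=2^{-j}$ be so small that $y$ is not $r$-bad, let $r/2\le\rho\le r$, and set
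\[
\Gamma:=G_\rho-G_r,\qquad\omega(x):=\min\bigl\{1,\max\{|x-y|,r\}\bigr\}^{\gamma/2}.
\]
By Sobolev's inequality, $\|\nabla\Gamma\|_2^2\lesssim r^{2-d}$. By \eqref{KC} and the symmetry of $a$,
\[
\lambda\int|\nabla(\omega\Gamma)|^2\le\int\nabla(\omega^2\Gamma)\cdot a\nabla\Gamma+\int|\nabla\omega|^2|\Gamma|^2 .
\]
The source of $\Gamma$ is supported where $\omega^2=r^\gamma$, so the first term on the right equals $r^\gamma\int\nabla\Gamma\cdot a\nabla\Gamma$. Hence
\begin{equation}\label{Cacc}
\int\omega^2|\nabla\Gamma|^2\lesssim r^{2\varepsilon'}+\int_{r<|x-y|<1}|x-y|^{\gamma-2}|\Gamma|^2 .
\end{equation}

Consider the maximal dyadic cubes with $\dist(y,Q)\ge L\ell/4$. They tile $\R^d\setminus\{y\}$, and $L\ell/4\le|x-y|\le L\ell$ on each of them. There are at most $(2L)^d$ of each size, and those meeting the annulus in \eqref{Cacc} have $r/L\le\ell\le1$. On such a cube Poincar\'e's inequality gives, with a constant independent of $L$,
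\[
\int_Q|x-y|^{\gamma-2}|\Gamma|^2\lesssim L^{-2}\int_Q\omega^2|\nabla\Gamma|^2+(L\ell)^{\gamma-2}\ell^d\Bigl|\fint_Q\Gamma\Bigr|^2 .
\]
The constants here and in \eqref{Cacc} are uniform in $\gamma\le d$. We fix $L$ so large that the first term, summed over $Q$, can be absorbed in \eqref{Cacc}. For the second, we test the equations for $\Gamma$ and $u_Q$ with each other:
\[
\Bigl|\fint_Q\Gamma\Bigr|=\Bigl|\fint_{B_\rho(y)}u_Q-\fint_{B_r(y)}u_Q\Bigr|\lesssim\ell^{2-d}o_Q(y,r)\le\ell^{2-d}(r/\ell)^sr^{-\varepsilon}.
\]
Summing over dyadic $\ell\ge r/L$ and using $\varepsilon'<s$, we arrive at
\[
\int\omega^2|\nabla\Gamma|^2\lesssim r^{2\varepsilon'}+\sum_{\ell}\ell^{2\varepsilon'}(r/\ell)^{2s}r^{-2\varepsilon}\lesssim r^{2(\varepsilon'-\varepsilon)}.
\]
This decays geometrically in $j$, so $\nabla G_r$ converges in \eqref{space} as $r\downarrow0$.

For a general $D\ni y$, take $\zeta\in C_0^\infty(D)$ equal to $1$ near $y$. For small $r$, the function $G_{D,r}(\cdot,y)-\zeta G_r$ is the energy solution in $D$ with right-hand side
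\[
\nabla\cdot a(G_r\otimes\nabla\zeta)+(a\nabla G_r)\nabla\zeta .
\]
Since $G_r$ converges in $H^1$ near the support of $\nabla\zeta$, this function converges in energy. So $\nabla G_{D,r}(\cdot,y)$ converges in \eqref{space} too.

\medskip

{\sc Step 6}: Conclusion. We have shown that $\Sigma(a)\subset E_\varepsilon$ for every $\varepsilon<s$. Hence $\dim\Sigma(a)\le d-sp$, and $\Sigma(a)$ is empty if $sp>d$. Lemma \ref{L1} now gives part (b), and the bound $2/(1-\sqrt\lambda)$ in part (a). If $k^{-2}>\frac{23}2$, the bound $k^{-2}-4$ follows from \eqref{half}. If $t:=k^{-2}\le\frac{23}2$, it is the weaker of the two, because
\[
\frac2{1-\sqrt\lambda}=1+\sqrt t+\sqrt{t-1}\ge t-4 .
\]
Indeed, this holds at $t=1$ and $t=\frac{23}2$, and in between by concavity. \qed

\section{Proof of Theorem \ref{T2} and Corollary \ref{C1}}\label{S5}
{\sc Proof of Theorem \ref{T2}.} All cubes in this proof are closed. We work with the open cone of \emph{states}
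\[
\cU:=\bigl\{(E,F)\in\R^{m\times d}\times\R^{m\times d}:\ |E-F|<k|E|\bigr\}.
\]
It is connected, being homeomorphic to the product of $\R^{m\times d}\setminus\{0\}$ and a ball. For every $(E,F)\in\cU$ there is a symmetric $\tilde a$, depending measurably on $(E,F)$, with
\begin{equation}\label{read}
\tilde aE=F,\qquad|I-\tilde a|\le k .
\end{equation}
If $E=F$ take $\tilde a=I$. Otherwise take $\tilde a=I-\frac{|E-F|}{|E|}R$, where $R$ is the reflection exchanging the directions of $E$ and $E-F$, or the identity if these agree.

A family $\cF$ of subcubes of a cube $Q$ has \emph{type} $(n_1,\dots,n_J)$ if it arises from $Q$ by $J$ successive bisections, where in the $i$-th bisection exactly $2^{d-n_i}$ of the $2^d$ children of each remaining cube are kept. We write $[j]^J$ for a string of $J$ entries equal to $j$.

For $Z,Z'\in\cU$, a \emph{passage} $Z\to Z'$ in $Q$ consists of such a family $\cF$, a Lipschitz map $u:\R^d\to\R^m$, and a bounded divergence-free field $\sigma:\R^d\to\R^{m\times d}$, such that $u$ and $\sigma$ vanish outside $Q$ and
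\[
Z+(\nabla u,\sigma)\in\cU\ \text{ a.e.},\qquad Z+(\nabla u,\sigma)=Z'\ \text{ a.e.\ on the cubes of }\cF .
\]
A passage can be moved to any other cube by translation and the scaling $(\ell u(\cdot/\ell),\sigma(\cdot/\ell))$. It can also be multiplied by a positive number. Passages $Z\to Z'$ and $Z'\to Z''$ are composed by adding a copy of the second in each final cube of the first, which concatenates their types. Finally, $u=0$ and $\sigma=0$ give a passage $Z\to Z$ for any family.

\medskip

{\sc Step 1}: Any two states are joined by a passage of type $[d]^J$, for some $J$. Let $\zeta\in C_0^\infty((0,1)^d)$ equal $1$ on $[\frac14,\frac12]^d$. Given matrices $E$ and $F$, set
\[
u:=\zeta Ex,\qquad\sigma_{\alpha i}:=\frac1{d-1}\sum_l\partial_l\bigl(\zeta\,(F_{\alpha i}x_l-F_{\alpha l}x_i)\bigr).
\]
By antisymmetry, $\sigma$ is divergence-free. The pair $(\nabla u,\sigma)$ equals $(E,F)$ on $[\frac14,\frac12]^d$ and is bounded by $C(d)|(E,F)|$. This is a passage $Z\to Z+(E,F)$ of type $[d]^2$ as soon as $C(d)|(E,F)|<\dist(Z,\partial\cU)$. Finitely many such steps take us along any path in $\cU$.

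\medskip

{\sc Step 2}: Growth near a plane. Let $2\le j\le\min\{d,m\}$ and $0<\beta<\beta_j$. We regard $j\times j$ matrices, in particular the identity $I_j$, as elements of $\R^{m\times d}$ by adding zeros. We claim that there are $A>0$ and $J_0$ such that $Z:=(I_j,AI_j)\in\cU$ and, for every $J\ge1$,
\begin{equation}\label{grow}
\text{there is a passage }Z\to2^{\beta J}Z\text{ of type }[d]^{J_0}[j]^J .
\end{equation}

For $x'\in\R^j\setminus\{0\}$ let $\pi:=x'\otimes x'/|x'|^2$ and
\begin{align*}
E(x')&:=\nabla\bigl(|x'|^{-\beta}x'\bigr)=|x'|^{-\beta}\bigl((1-\beta)\pi+(I_j-\pi)\bigr),\\
F(x')&:=|x'|^{-\beta}\Bigl(\pi+\frac{j-1-\beta}{j-1}(I_j-\pi)\Bigr).
\end{align*}
A direct computation gives $\nabla\cdot F=0$ and
\[
E\cdot F=(j-2\beta)|x'|^{-2\beta},\qquad|E|^2|F|^2-(E\cdot F)^2=\frac{\beta^2(j-\beta)^2}{j-1}|x'|^{-4\beta}.
\]
So $E$ and $F$ form a constant acute angle, whose sine is less than $k$ by \eqref{beta}. With the constant $A:=E\cdot F/|F|^2$ we get $(E,AF)\in\cU$, that is,
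\[
2A\,E\cdot F>(1-k^2)|E|^2+A^2|F|^2 .
\]
Over the unit ball of $\R^j$, both $E$ and $F$ have mean $I_j$, and $E\cdot F$ has mean $j$. Averaging and using Jensen's inequality, we obtain $2A>1-k^2+A^2$. This says that $Z\in\cU$.

Write $x=(x',x'')\in\R^j\times\R^{d-j}$. For a small $\delta>0$ put
\[
\rho(x''):=\max\bigl\{2^{-J},\,\delta\dist(x'',[0,1]^{d-j})\bigr\},\qquad R(x):=\min\bigl\{1,\max\{|x'|,\rho(x'')\}\bigr\},
\]
with $\rho=2^{-J}$ if $j=d$. Define $u$ and $\sigma$ by
\[
x'+u:=R^{-\beta}x',\qquad AI_j+\sigma:=\begin{cases}AF(x')&\text{if }\rho(x'')<|x'|<1,\\ AR^{-\beta}I_j&\text{otherwise.}\end{cases}
\]
For fixed $x''$ the normal component of $\sigma$ is continuous across the two spheres, so $\sigma$ is divergence-free in $x'$. Its last $d-j$ columns vanish, so it is divergence-free in $\R^d$.

The state $Z+(\nabla u,\sigma)$ equals $Z$ where $R=1$, and $(E,AF)$ where $\rho<|x'|<1$. Where $|x'|<\rho<1$ it differs from $\rho^{-\beta}Z$ only through $\nabla_{x''}u$, which is bounded by $\beta\delta\rho^{-\beta}$. It therefore lies in $\cU$ if $\delta$ is small, independently of $J$.

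Both $u$ and $\sigma$ vanish outside $[-M,M]^d$, where $M$ is a power of $2$ independent of $J$. Let $c\le d^{-1/2}$ be a power of $2$. On $[0,2^{-J}c]^j\times[0,c]^{d-j}$ the state is $2^{\beta J}Z$. Passing first from $[-M,M]^d$ to $[0,c]^d$ and then to this slab, we obtain \eqref{grow}.

\medskip

{\sc Step 3}: One stage of the construction. Let $E_0:=e_1\otimes e_1$ and $Z_0:=(E_0,E_0)$. We claim that for every $\kappa>\kappa_+(\lambda)$ and every cube $Q$ there is a passage $Z_0\to Z_0$ in $Q$ such that
\begin{equation}\label{stage}
|u|\ge1\text{ on the final cubes},\qquad n_1+\dots+n_i\le\kappa i\ \text{ for every }i .
\end{equation}

By the definition of $\kappa_+$ there are a rational $\theta\in(0,1)$, and positive $\beta<\beta_n$ and $\beta'<\beta_{n+1}$, with
\[
n+\theta\le\kappa,\qquad \bar\beta:=(1-\theta)\beta+\theta\beta'>1 .
\]
Since $n+1\le\min\{d,m\}$, Step 2 provides states $Z$ and $Z'$ for $(n,\beta)$ and $(n+1,\beta')$. Let $J$ be a large integer such that $J_1:=(1-\theta)J$ and $J_2:=\theta J$ are integers. By Steps 1 and 2 we can compose passages
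\[
Z_0\to Z\to2^{\beta J_1}Z\to2^{\beta J_1}Z'\to2^{\bar\beta J}Z' .
\]
The type of the result consists of $[n]^{J_1}$, later $[n+1]^{J_2}$, and a number $J_*$ of further entries $d$, where $J_*$ does not depend on $J$. We precede it by the trivial passage of type $[0]^{d(J_*+2)}$.

The cubes so obtained have side $c2^{-J}$, with $c>0$ independent of $J$. On each of them the first component of $u$ is $(2^{\bar\beta J}-1)x_1$ plus a constant. As $\bar\beta>1$, for large $J$ each cube has a grandchild on which $|u|\ge2$. We fix such a $J$ and keep one such grandchild in each cube, which appends $[d]^2$ to the type.

By Step 1 there is a passage $2^{\bar\beta J}Z'\to Z_0$ of some type $[d]^{J_3}$. We insert it after a trivial passage of type $[0]^{J_4}$, with $J_4\ge dJ_3$. This changes $u$ by at most $C2^{-J_4}$, with $C$ independent of $J_4$. For large $J_4$ the first property in \eqref{stage} follows.

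As for the second, each of the $J_*+2+J_3$ auxiliary entries $d$ can be matched with $d$ zeros of its own that precede it. The running averages of $[n]^{J_1}[n+1]^{J_2}$ never exceed $n+\theta$. This proves \eqref{stage}.

\medskip

{\sc Step 4}: The set and the coefficient field. Let $\cF_0:=\{[0,1]^d\}$. Given $\cF_{l-1}$, apply Step 3 with $\kappa=\kappa_++1/l$ in one of its cubes, and translate the result to the others. Denote by $(u^Q,\sigma^Q)$ the pair obtained in $Q\in\cF_{l-1}$, by $\cF_l$ the family of all final cubes, and by $\cC_l$ their union. Let $\cC:=\bigcap_l\cC_l$.

Let $(n_i)_{i\ge1}$ be the concatenation of all the types, and let $s_i:=n_1+\dots+n_i$. By \eqref{stage}, $\limsup s_i/i\le\kappa_+$. After $i$ bisections there remain $2^{di-s_i}$ cubes. Dividing mass equally among the kept children yields a probability measure on $\cC$ that gives mass at most $4^d2^{s_i-di}$ to every ball of radius $2^{-i}$. By the mass distribution principle, $\dim\cC\ge d-\kappa_+$.

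For $l\ge1$ and $Q\in\cF_{l-1}$, use \eqref{read} to define $\tilde a$ on $Q\setminus\cC_l$ so that
\[
\tilde a(E_0+\nabla u^Q)=E_0+\sigma^Q .
\]
These sets are disjoint up to null sets. Elsewhere let $\tilde a:=I$. By \eqref{StE}, the field $a:=\frac{1+\lambda}2\tilde a$ belongs to $\Omega_s(\lambda)$. On $Q\setminus\cC_l$ we have $\tilde a\nabla u^Q-\sigma^Q=(I-\tilde a)E_0$. Outside this set both $\nabla u^Q$ and $\sigma^Q$ vanish almost everywhere. Hence
\begin{equation}\label{res}
|\tilde a\nabla u^Q-\sigma^Q|\le\mathbf 1_Q .
\end{equation}

\medskip

{\sc Step 5}: Non-existence. Let $y\in\cC$, and suppose that $G\in W^{1,1}$ satisfies \eqref{G} in a neighbourhood of $y$. By mollification, \eqref{G} extends to Lipschitz test functions with compact support in this neighbourhood. Likewise, $\nabla(G\xi)$ is orthogonal to every bounded divergence-free field with compact support there.

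For large $l$, choose a cube of $\cF_l$ containing $y$, and let $Q$ be its ancestor in $\cF_{l-1}$. Since $a$ is symmetric, for every unit vector $\xi$
\[
u^Q(y)\cdot\xi=\int a\nabla u^Q\cdot\nabla(G\xi)=\frac{1+\lambda}2\int\bigl(\tilde a\nabla u^Q-\sigma^Q\bigr)\cdot\nabla(G\xi).
\]
By \eqref{stage} and \eqref{res}, this gives $1\le\int_Q|\nabla G|$. But $|Q|\to0$ as $l\to\infty$, which contradicts $\nabla G\in L^1$. \qed

\bigskip

{\sc Proof of Corollary \ref{C1}.} If $d>\kappa_+$, the two theorems give
\[
d-\kappa_+\le\mathcal D(d,\lambda)\le d-\kappa_- .
\]
By \eqref{beta1}, $n-3<(n-2)^2/(n-1)\le k^{-2}-1$. Thus $\kappa_+<n+1<k^{-2}+3$, and \eqref{I2} follows.

From \eqref{beta} we read off $\beta_2=1-\sqrt\lambda$ and $\beta_3=\frac32-O(\sqrt\lambda)$. For small $\lambda$ we therefore have $n=2$, so that $m=3$ and every $d\ge3$ are allowed in Theorem \ref{T2}. Moreover
\[
\kappa_+=2+\frac{\sqrt\lambda}{\frac12+O(\sqrt\lambda)}=2+2\sqrt\lambda+O(\lambda),\qquad\kappa_-\ge2+2\sqrt\lambda .
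\]
This is \eqref{I1}. \qed

\section{Appendix}
{\sc Proof of Lemma \ref{L1}.} Let $\Pi$ be the orthogonal projection of $L^2(\R^d;\R^{m\times d})$ onto gradients, and let $S:=2\Pi-I$. This is a self-adjoint involution, bounded on $L^p$ by Calder\'on--Zygmund theory. We first prove the estimate discussed in the introduction (cf.\ \cite{A+,BHV}):
\begin{equation}\label{S}
\|S\|_{L^p\to L^p}\le p-1\qquad\text{for }2<p<\infty.
\end{equation}

Let $\phi\in C_0^\infty(\R^d;\R^{m\times d})$, $\psi:=S\phi$ and $t>0$. Let $U$ minimise
\[
\int\tfrac12|\nabla U|^2+t|U|-\phi\cdot U
\]
over $H^1\cap L^1$; the functional is coercive by Sobolev's inequality. Variations by test functions show that $\mu:=\phi+\Delta U$ is a function with $|\mu|\le t$. Variations by multiples of $U$ give $\int\mu\cdot U=t\int|U|$. Hence $|\mu|=t$ on $O:=\{U\ne0\}$, and $\int\mu\cdot\partial_i^{-\tau}\partial_i^\tau U\le0$. The latter reads
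\[
\|\nabla\partial_i^\tau U\|_2^2\le\int\partial_i^\tau\phi\cdot\partial_i^\tau U .
\]
So $U\in H^2$, and $\nabla^2U=0$ almost everywhere outside $O$. In particular $|\phi|=|\mu|\le t$ outside $O$, and $S\Delta U=2\nabla(\nabla\cdot U)-\Delta U$ vanishes there. Letting $\tau\to0$ and summing over $i$, we get
\[
\|\Delta U\|_2^2\le-\int\phi\cdot\Delta U=-\int\psi\cdot S\Delta U\le\|\psi\|_{L^2(O)}\|\Delta U\|_2 .
\]
On $O$ we have $|\Delta U|\ge\bigl||\phi|-t\bigr|$. Thus $\Theta:=(|\phi|-t)^2-|\psi|^2$ satisfies $\int_O\Theta\le0$. Let $O':=\{|\phi|+|\psi|>t\}$. Since $\Theta\ge0$ on $O\setminus O'$ and $\Theta\le0$ on $O'\setminus O$, also $\int_{O'}\Theta\le0$. We multiply by $t^{p-3}$ and integrate over $t>0$, obtaining
\[
\frac{2}{p(p-1)(p-2)}\int\bigl(|\phi|-(p-1)|\psi|\bigr)\bigl(|\phi|+|\psi|\bigr)^{p-1}\le0 .
\]
Burkholder's elementary inequality \cite{Bu} states that, for $A,B\ge0$ and $p\ge2$,
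\[
A^p-(p-1)^pB^p\le p\bigl(1-\tfrac1p\bigr)^{p-1}\bigl(A-(p-1)B\bigr)(A+B)^{p-1}.
\]
It follows that $\|\phi\|_p\le(p-1)\|S\phi\|_p$. By density and $S^2=I$, this is \eqref{S}.

\medskip

It now suffices to show $\|\nabla u\|_p\lesssim\|f\|_p$ for solutions of \eqref{eq}. For $a\in\Omega_s(\lambda)$ we follow \cite{IS}. Put $a':=a/\sqrt\lambda$ and $f':=f/\sqrt\lambda$. The field $\sigma:=a'\nabla u+f'$ is divergence-free, so $\nabla u+\sigma=S(\nabla u-\sigma)$. In terms of $\phi:=(I+a')\nabla u$ this becomes
\[
\phi=SM\phi-(I+S)f',\qquad M:=(I-a')(I+a')^{-1},\qquad|M|\le\frac{1-\sqrt\lambda}{1+\sqrt\lambda}.
\]
By \eqref{S}, the Neumann series for $(I-SM)^{-1}$ converges on both $L^2$ and $L^p$ when $2<p<2/(1-\sqrt\lambda)$.

For $a\in\Omega(\lambda)$ we replace the Neumann series by a Chebyshev series. Let $\lambda':=\min\{\lambda,\frac12\}$ and
\[
T:=\Pi a\Pi+I-\Pi,\qquad B:=\frac{1+\lambda'-2T}{1-\lambda'},\qquad\varrho:=\frac{1-\sqrt{\lambda'}}{1+\sqrt{\lambda'}}\le e^{-\sqrt{2\lambda}} .
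\]
Then $T\nabla u=-\Pi f$. By \eqref{KC}, $B$ is self-adjoint on $L^2$ with spectrum in $[-1,1]$. The generating function of the Chebyshev polynomials $C_j$ gives
\[
\sqrt{\lambda'}\,T^{-1}=I+2\sum_{j\ge1}\varrho^jC_j(B),\qquad\|C_j(B)\|_{L^2\to L^2}\le1 .
\]
On $L^4$, by \eqref{S}, the norms of $\Pi$ and $I-\Pi$ are at most $2$. So that of $T$ is at most $6$ and that of $B$ at most $27$. The recursion $C_{j+1}(x)=2xC_j(x)-C_{j-1}(x)$ then bounds the norm of $C_j(B)$ by $55^j$. The same bounds hold for complex-valued fields, by doubling $m$. By the Riesz--Thorin theorem, $\|C_j(B)\|_{L^p\to L^p}\le55^{j(p-2)}$ for $2\le p\le4$. Since $\frac13\log55<\sqrt2$, the series converges on $L^p$ for $p=2+\frac13\sqrt\lambda$. \qed

\bigskip

{\sc Proof of Lemma \ref{L2}.} By \eqref{Lam} we have $\Lambda>2$, and hence $1\le(1-\eta)\Lambda+\eta\le\Lambda$. Using \eqref{Lam} again, we find
\begin{equation}\label{range}
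1+\sqrt{2\nu-1}\le\Lambda\le2\nu,\qquad\eta=\frac{\Lambda(2\nu-\Lambda)}{2(\nu-1)(\Lambda-1)} .
\end{equation}
Let $c:=\Lambda/(4N)$ and $A:=1-\Lambda^{-1}-c$, which is positive. The assertion is that
\[
AX^2-(1+2c)\sqrt\eta\,X+\Bigl(\frac4N-c\Bigr)\eta+\frac\nu{2N}\ge0\qquad\text{for all }X .
\]
In terms of the discriminant, this means $2\nu A\ge\eta\,(N+2\Lambda-1-16A)$. We multiply by $2N\Lambda(\nu-1)(\Lambda-1)$ and use \eqref{range}. The condition becomes $\Phi\ge0$, where
\begin{align*}
\Phi:={}&\nu(\nu-1)(\Lambda-1)\bigl(4N(\Lambda-1)-\Lambda^2\bigr)\\
&-\Lambda(2\nu-\Lambda)\bigl((2\nu+12)\Lambda^2+N(\nu-13)\Lambda+16N\bigr).
\end{align*}
With $x:=\nu+3-\Lambda$, expanding both sides verifies the identity
\[
\Phi=\Lambda^2\bigl((2\nu+12)x^2-(4\nu+20)x+3\nu^2+13\nu+16\bigr)-8\nu N\Lambda x+4\nu N(\nu-1).
\]
If $x\le0$, every term is nonnegative. Let $x>0$. For $\nu\ge\frac{15}2$ we have
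\[
\frac{8\nu N}{(\nu+3)(2\nu-1)}=4+\frac{12(\nu+1)}{(\nu+3)(2\nu-1)}<4.7<1+\sqrt{14}\le\Lambda ,
\]
because the second fraction is decreasing in $\nu$. Together with $\nu N\le(\nu+1)(\nu+3)$, this gives
\[
\frac{8\nu Nx}{\Lambda}=\frac{8\nu N}{\nu+3}\Bigl(x+\frac{x^2}\Lambda\Bigr)\le8(\nu+1)x+(2\nu-1)x^2 .
\]
Therefore
\[
\Lambda^{-2}\Phi\ge13x^2-(12\nu+28)x+3\nu^2+13\nu+16 .
\]
The right-hand side is positive, since
\[
(6\nu+14)^2-13(3\nu^2+13\nu+16)=-3\nu^2-\nu-12<0 .
\]
This proves the lemma. \qed

\end{document}
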